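\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cC{\mathcal C}
\def\cH{\mathcal H}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\Gal{{\rm Gal}}
\def\bj{{\bf j}}

\begin{document}

\title{On $m$--ovoids of finite hyperbolic polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Mathematics Subject Classification (2020):}
Primary 51E20; Secondary 51A50, 11E12, 11R45}}

\begin{abstract}
An {\em $m$--ovoid} of a finite polar space is a point set having exactly $m$
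points on every generator. We prove that for every $n\ge2$ there is a positive
integer $m$, depending only on $n$, such that the hyperbolic quadric
$\cQ^+(2n-1,p)$ has an $m$--ovoid for all primes $p$ outside a set of density
zero. In rank at least five, the families known so far have $m$ growing with
the order of the field.

The points are reductions of lattice vectors, and class field theory is used to
keep these reductions distinct. If multiple points are allowed, we obtain
$m$--ovoids of $\cQ^+(2n-1,p^h)$ and of $\cH(2n-1,p^{2h})$ for all large primes
$p$, with $m$ depending only on $n$ and $h$. We also exhibit a $12$--ovoid of
$\cQ^+(11,p)$ and a $240$--ovoid of $\cQ^+(15,p)$ for every prime
$p\equiv11\pmod{12}$.
\end{abstract}

\section{Introduction}

This paper concerns point sets that meet all generators of a finite polar space
equally often, mainly in the hyperbolic quadrics $\cQ^+(2n-1,q)$. Such a quadric
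has rank $n$, that is, its generators have vector dimension $n$.

Throughout, $p$ is a prime, and the density of a set of primes is its natural
density among all primes. Lattices are positive definite. The {\em norm} of a
vector $x$ is $(x,x)$, and the {\em determinant} of a lattice is that of a Gram
matrix. A {\em unimodular} lattice is an integral lattice of determinant $1$, and
a {\em binary} lattice is one of rank two.

A set of points of a polar space is an {\em $m$--ovoid}, where $m\geq1$, if each
generator contains exactly $m$ of them. A $1$--ovoid is an {\em ovoid}. The
notion is due to Thas \cite{T} for generalized quadrangles and to Shult and Thas
\cite{ST} in general. Together with tight sets, $m$--ovoids form the intriguing
sets of \cite{BKLP}. A basic question is how small $m$ can be.

In elliptic and symplectic spaces, and in the Hermitian spaces $\cH(2n,q^2)$, of
rank at least three, $m$ is bounded below by a quantity that tends to infinity
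with $q$ \cite[Theorem 13]{BKLP}. The hyperbolic case is much less understood.
The quadrics $\cQ^+(3,q)$ and $\cQ^+(5,q)$ have ovoids. Conway, Kleidman and
Wilson \cite{CKW} obtained ovoids of $\cQ^+(7,p)$ from the lattice $E_8$; see
also Moorhouse \cite{M}. No ovoid is known in rank five or more. In fixed
characteristic and large rank there are no ovoids \cite{BM}, and more generally
no $m$--ovoids with $m$ fixed \cite{BBIR}. The known $m$--ovoids of higher rank
come mainly from subquadrics, field reduction and derivation, see \cite{K,PZ}.
To our knowledge, in every family constructed so far in rank at least five, $m$
grows with $q$.

We show that this growth is not necessary in any rank. The main result is
Theorem \ref{main}:
\begin{quote}
{\em For every $n\ge2$ there is an integer $m\ge1$ such that $\cQ^+(2n-1,p)$ has
an $m$--ovoid for all primes $p$ outside a set of density zero.}
\end{quote}
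In particular, there is no hyperbolic analogue of the lower bounds just quoted.

Our starting point is the list of sporadic tight sets with which Cossidente and
Pavese \cite{CP} close their study of line covers. These sets consist of
reductions modulo $2$ of Eisenstein vectors of norm $2$, or of reductions modulo
$3$ of Gaussian vectors of norm $3$. We look for intriguing sets of this kind in
arbitrary rank. The idea of attaching a lattice to each generator and counting
its short vectors comes from \cite{CKW}. There it works because $E_8$ is the only
even unimodular lattice of rank $8$. In higher rank two difficulties appear.
There are many lattices, with different numbers of short vectors, and different
vectors may reduce to the same point.

In Section \ref{uniform} we overcome the first difficulty: in each rank there is
a finite set of norms that all unimodular lattices represent primitively the
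same total number of times. In Section \ref{weighted} we deduce the existence of
$m$--ovoids with multiple points and bounded $m$, in hyperbolic and in Hermitian
spaces.

In Section \ref{sets} we overcome the second difficulty. We give infinitely many
constructions with the same $m$ and show, through ring class fields, that each
new one removes a fixed proportion of the primes left over by the earlier ones.
Explicit examples of rank six and eight close the paper.

\section{Uniform sets of norms}\label{uniform}

Fix $R\ge3$, and let $\cU$ be the finite set of isometry classes of unimodular
lattices of rank $R$. For $a\ge1$, let $\rho(a)\in\Z^{\cU}$ be the vector whose
entry $\rho_\Lambda(a)$ is the number of primitive vectors of norm $a$ in
$\Lambda$. Let ${\bf1}$ be the all--one vector.

\begin{defin}
A finite set $A$ of positive integers is {\em $m$--uniform in rank $R$} if
$\sum_{a\in A}\rho(a)=2m{\bf1}$.
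\end{defin}

We first allow the norms to be repeated.

\begin{lemma}\label{cone}
There are a finite set $A_0$ and positive integers $c_a$, $a\in A_0$, such that
$\sum_{a\in A_0}c_a\rho(a)$ is a positive multiple of ${\bf1}$.
\end{lemma}
\begin{proof}
Consider the images in $\R^{\cU}/\R{\bf1}$ of the non--zero vectors $\rho(a)$.
They are rational, so it is enough to prove that $0$ lies in their convex hull.
Suppose not. Separating $0$ from this convex set inside its linear span, we find
reals $\gamma_\Lambda$ with sum $0$ such that the numbers
$g_a=\sum_\Lambda\gamma_\Lambda\rho_\Lambda(a)$ are non--negative and not all
zero. The function
$$
g(s)=\sum_{\Lambda\in\cU}\gamma_\Lambda\sum_{x\in\Lambda}e^{-\pi s(x,x)}
=\sum_{a\ge1}g_a\sum_{k\ge1}e^{-\pi sk^2a},\qquad s>0,
$$
is positive and decreasing, and it decays exponentially at infinity. Poisson
summation gives $g(s)=s^{-R/2}g(1/s)$. Hence $g(s)\to0$ as $s\to0$, a
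contradiction.
\end{proof}

The next lemma is a case of Eichler's commutation relation for Kneser neighbours
\cite{Kn}.

\begin{lemma}\label{hecke}
For each odd prime $b$ there is an integer matrix $U_b$, with entries $O(b^R)$
and constant positive row sums, such that $\rho(ab^2)=U_b\rho(a)$ whenever $a$ is
a non--zero square modulo $b$.
\end{lemma}
\begin{proof}
Let $\Lambda\in\cU$. Each isotropic point of $\Lambda/b\Lambda$ is spanned by a
vector $u$ with $b^2\mid(u,u)$. The associated neighbour
$$
\Lambda'=\Z\frac ub+\{y\in\Lambda: b\mid(y,u)\}
$$
is unimodular, depends only on the point, and meets $\Lambda$ in the second
summand. Count the pairs $(\Lambda',y)$ with $y$ a primitive vector of norm $a$
in the neighbour $\Lambda'$.

The pairs with $y\notin\Lambda$ correspond bijectively, through $x=by$, to the
primitive vectors $x\in\Lambda$ of norm $ab^2$. There are $s'_b\rho_\Lambda(a)$
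pairs with $y\in\Lambda$, where $s'_b$ is the number of isotropic points
orthogonal to a vector of non--zero square norm. Thus
$$
\rho_\Lambda(ab^2)=\sum_{\Lambda'}\rho_{\Lambda'}(a)-s'_b\rho_\Lambda(a).
$$
Since $\det\Lambda=1$, both $s'_b$ and the total number $s_b$ of isotropic points
depend only on $b$ and $R$. The row sums are $s_b-s'_b>0$.
\end{proof}

We now remove the repetitions. The use of sunflowers to find disjoint sets with
equal sums follows Erd\H os and S\'ark\"ozy \cite{ES}.

\begin{theorem}\label{unif}
For every $R\ge3$ there is a set that is $m$--uniform in rank $R$ for some
$m\ge1$.
\end{theorem}
\begin{proof}
Take $A_0$ and $c_a$ from Lemma \ref{cone}, and let $c=1+\max c_a$. Consider the
primes $b\le Y$ with $b\equiv1$ modulo $8\prod_{a\in A_0}a$. Every $a\in A_0$ is
a non--zero square modulo each of them.

Put $s=R|\cU|^2+1$. There are $\gg(Y/\log Y)^s$ sets of $s$ such primes, while
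the sum of the matrices $U_b$ over such a set takes $O(Y^{s-1})$ values. For
large $Y$, therefore, arbitrarily many of these sets have the same sum. By the
sunflower lemma \cite{ER}, $c$ of them have all their pairwise intersections
equal. Deleting this intersection leaves disjoint non--empty sets
$B_1,\dots,B_c$ for which $U=\sum_{b\in B_i}U_b$ is independent of $i$.

Let $A$ consist of the numbers $ab^2$ with $a\in A_0$ and
$b\in B_1\cup\dots\cup B_{c_a}$. These numbers are distinct, and
$$
\sum_{a'\in A}\rho(a')=U\sum_{a\in A_0}c_a\rho(a)
$$
is a positive multiple of ${\bf1}$. Its entries are even, because primitive
vectors come in opposite pairs.
\end{proof}

\section{Weighted $m$--ovoids of lattice type}\label{weighted}

A {\em weighted $m$--ovoid} assigns a non--negative integer to each point in such
a way that every generator has total weight $m$.

\begin{lemma}\label{gen}
Let $L$ be an integral lattice of rank $2n$, and let $p$ be an odd prime modulo
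which $(-1)^n\det L$ is a non--zero square. Then the form on $L/pL$ defines a
quadric $\cQ^+(2n-1,p)$. For a generator $W$, let $L_W$ be the preimage of $W$ in
$L$, with the form divided by $p$. Then $L_W$ is integral and
$\det L_W=\det L$.
\end{lemma}
\begin{proof}
The condition on the determinant characterizes hyperbolic forms. The form
vanishes modulo $p$ on the preimage of $W$, and this preimage has index $p^n$.
\end{proof}

\begin{theorem}\label{wthm}
Let $n\ge2$ and $h\ge1$. There is an integer $m\ge1$ such that $\cQ^+(2n-1,p^h)$
has a weighted $m$--ovoid for all sufficiently large primes $p$. The same
statement holds for $\cH(2n-1,p^{2h})$.
\end{theorem}
\begin{proof}
First let $h=1$ and let $n$ be even. Take $L=\Z^{2n}$, a set $A$ that is
$m$--uniform in rank $2n$, and an odd prime $p>\max A$. Give each singular point
a weight equal to the number of pairs $\pm x$ of primitive vectors that reduce to
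it and satisfy $(x,x)\in pA$. The vectors counted on a generator $W$ are the
primitive vectors of the unimodular lattice $L_W$ with norm in $A$. Hence $W$ has
weight $m$.

If $h=1$ and $n$ is odd, start from such a weighted $m$--ovoid in rank $n+1$. For
large $p$ some point $P$ has weight zero. Give each singular line through $P$ the
total weight of its points. This is a weighted $m$--ovoid of the quotient quadric
$\cQ^+(2n-1,p)$.

In general, let $F$ be the quadratic form, or the $\F_{p^h}$--valued function
$x\mapsto(x,x)$ in the Hermitian case. The trace of $F$ to $\F_p$ is a hyperbolic
form of rank $nh$ or $2nh$, respectively, and every generator of the original
space is a generator for it. Take a weighted $m$--ovoid for the trace form, and
give each original point the total weight of the $\F_p$--points it contains.
\end{proof}

\section{$m$--ovoids of $\cQ^+(2n-1,p)$}\label{sets}

Fix $n\ge4$ and a set $A$ that is $m$--uniform in rank $2n+1$, and put
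$\kappa=\max A$. Constants implied by $O(\cdot)$ and $\gg$ depend only on $n$ and
$A$, unless stated otherwise.

Let $\nu=1$ if $n$ is odd and $\nu=2$ if $n$ is even. Let $t$ be a product of
$\nu$ distinct primes $\ell\equiv-1$ modulo $8\cdot(\kappa^2)!$. By quadratic
reciprocity every prime up to $\kappa^2$ is a square modulo $\ell$, while $-1$ is
not. Therefore
\begin{equation}\label{nonres}
-k\ \mbox{ is a non--square modulo }\ell\qquad(1\le k\le\kappa^2,\ \ell\mid t).
\end{equation}
The notation $o(1)$ refers to the limit in which all prime factors of $t$ tend to
infinity.

Let $\cS$ be the set of vectors of norm $t$ in $\Z^{2n+1}$. They are primitive,
since $t$ is squarefree. For $w\in\cS$, consider the lattice $L=\Z^{2n+1}/\Z w$
with the form
$$
[x,y]=t(x,y)-(x,w)(y,w).
$$
It is the projection of $\Z^{2n+1}$ on $w^\perp$, with the form multiplied by
$t$, so $\det L=t^{2n-1}$. The map $\phi(x)=(x,w)\bmod t$ is well defined on $L$,
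and $[x,y]\equiv-\phi(x)\phi(y)\pmod t$.

Call a prime $p$ {\em suitable} if $p>\kappa^2t^2$ and $p$ is a square modulo
$t$. Then $-\ell$ is a square modulo $p$ for each $\ell\mid t$, and hence so is
$(-1)^nt$. Thus Lemma \ref{gen} applies to $L$. Choose $e$ with
$e^2p\equiv1\pmod t$, and put
$$
\Lambda=\{(x,j)\in L\times\Z:\ j\equiv e\phi(x)\pmod t\}.
$$
An element $(x,j)\in\Lambda$ is {\em selected} if it is primitive in $\Lambda$
and
$$
[x,x]=p(at-j^2)\quad\mbox{for some }a\in A.
$$
In this case $x\notin pL$. Otherwise $p>\kappa t$ forces $x=0$, so that
$t\mid j$ and $at=j^2$, which is impossible because $a<t$. Hence $x$ determines a
point of $\cQ^+(2n-1,p)$. Let $\cO$ be the set of the points so obtained.

\begin{lemma}\label{count}
For every generator $W$, exactly $2m$ selected elements have their point in $W$.
\end{lemma}
\begin{proof}
Give the group $\Lambda_W=\{(x,j)\in\Lambda:x\in L_W\}$ the form
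$$
\bigl((x,j),(y,j')\bigr)\longmapsto\frac1t\left(\frac{[x,y]}p+jj'\right).
$$
It is integral, because $[x,y]/p\equiv-e^2\phi(x)\phi(y)\equiv-jj'\pmod t$. As
$\Lambda_W$ has index $t$ in $L_W\times\Z$, its determinant is
$t^{2n-1}t^2/t^{2n+1}=1$. The index of $\Lambda_W$ in $\Lambda$ is a power of
$p$, so an element of $\Lambda_W$ with $x\notin pL$ is primitive in one group if
and only if it is primitive in the other. The selected elements in $\Lambda_W$
are therefore its primitive vectors with norm in $A$.
\end{proof}

It remains to prevent two selected elements from giving the same point, except
when they are opposite.

\begin{defin}
A {\em pattern} is a pair $(G,\bj)$, where $G$ is a positive definite integral
symmetric $2\times2$ matrix with diagonal entries in $A$, and $\bj\in\Z^2$ is a
column vector such that $T=tG-\bj\bj^{\top}$ is positive definite.

An {\em obstruction} consists of a pattern and a binary sublattice $N$ of $L$
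with $\det N=\det T$. It {\em occurs} at a prime $p$ if $N$ contains two vectors
with Gram matrix $pT$.
\end{defin}

The sublattice $N$ need not be primitive. Let $G^\#$ be the quadratic form whose
matrix is the adjugate of $G$. Then $1\le\det G\le\kappa^2$ and
\begin{equation}\label{d}
\det T=td,\qquad d=t\det G-G^\#(\bj),\qquad 0<d\le\kappa^2t.
\end{equation}

\begin{prop}\label{crit}
If $p$ is suitable and no obstruction occurs at $p$, then $\cO$ is an $m$--ovoid.
\end{prop}
\begin{proof}
Suppose that two selected elements $(x,j)\ne\pm(y,j')$ give the same point. They
are independent vectors of some $\Lambda_W$. Let $G$ be their Gram matrix in
$\Lambda_W$, and put $\bj=(j,j')^\top$. The Gram matrix of $x,y$ in $L$ is $pT$,
where $T=tG-\bj\bj^\top$.

Assume first that $x=\alpha v$ and $y=\beta v$, with $v\in L$ primitive. Then
$p\nmid\alpha$, so $[v,v]=pk$ for a positive integer $k$, and
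$$
t^2\det G=\det(T+\bj\bj^\top)=k(\alpha j'-\beta j)^2.
$$
The definition of $\Lambda$ gives $t\mid\alpha j'-\beta j$. Hence $k$ divides
$\det G$, and $k\le\kappa^2$. But $pk\equiv-\phi(v)^2\pmod t$, contrary to
\eqref{nonres}.

Thus $x,y$ are independent and $(G,\bj)$ is a pattern. Write $x=\lambda y+pz$,
with $\lambda\in\Z$ and $z\in L$. The lattice $N=\Z y+\Z z$ contains $\Z x+\Z y$
with index $p$, so $\det N=\det T$. This is an obstruction occurring at $p$.

Consequently every point of $\cO$ comes from exactly one opposite pair of
selected elements, and Lemma \ref{count} finishes the proof.
\end{proof}

\subsection{Binary sublattices}

We use two classical estimates. First, $|\cS|\gg t^{n-1/2}$, as for sums of any
fixed number $\geq5$ of squares \cite{G}. Second, let $R\ge2k+3$ and let $S$ be a
positive definite integral matrix of order $k$. The number of $k$--tuples in
$\Z^R$ with Gram matrix $S$ is
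\begin{equation}\label{siegel}
O\bigl((\det S)^{(R-k-1)/2}\bigr),
\end{equation}
with a constant depending only on $R$. This follows from Siegel's formula for the
weighted mean over the genus, since in this range the product of the local
densities is bounded independently of $S$; see \cite{S1} and
\cite[Chapters 5, 6]{Ki}. We need $R=2n+1$ and $k=2,3$.

\begin{lemma}\label{mean}
The following estimates hold for averages over $w\in\cS$.
\begin{itemize}
\item[$i)$] For a given binary lattice of determinant at most $\kappa^2t^2$, the
mean number of sublattices of $L$ isometric to it is $O(1/t)$.
\item[$ii)$] For $X\ge1$, the mean number of binary sublattices of $L$ with
determinant at most $\kappa^2t^2$ and minimum norm at most $X$ is
$O(\min(X,t))$.
\item[$iii)$] For $X\ge t$, the mean number of vectors of $L$ of norm at most $X$
is $O(X^nt^{1/2-n})$.
\end{itemize}
\end{lemma}
\begin{proof}
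Each vector of $L$ has a unique lift $x\in\Z^{2n+1}$ with $0\le(x,w)<t$.

$i)$ Prescribe $[x,x]=k$, $[x,y]=\beta$ and $[y,y]=k'$. The numbers $i=(x,w)$ and
$i'=(y,w)$ satisfy
$$
i^2\equiv-k,\qquad ii'\equiv-\beta,\qquad i'^2\equiv-k'\pmod t.
$$
There are at most two solutions modulo each prime factor of $t$, and so at most
four in all. Each solution determines the Gram matrix of $w,x,y$ in $\Z^{2n+1}$,
whose determinant is $(kk'-\beta^2)/t=O(t)$. By \eqref{siegel} there are
$O(t^{n-3/2})$ such triples. Now divide by $|\cS|$.

$ii)$ By the preceding computation, $t$ divides the determinant of every binary
sublattice. In a reduced basis we have $|\beta|\le k/2$, $k\le k'$ and
$kk'=O(t^2)$, so the minimum $k$ is $O(t)$. Fix $k$ and put $g=\gcd(k,t)$. Since
$t\mid kk'-\beta^2$ and $t$ is squarefree, $g$ divides $\beta$, and $\beta$
determines $k'$ modulo $t/g$. This leaves $O(k/g)\cdot O(tg/k)=O(t)$ choices for
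$(\beta,k')$. Apply $i)$ and sum over $k$.

$iii)$ There are $O(X)$ pairs $((x,w),(x,x))$ with $0\le(x,w)<t$ and
$0<[x,x]\le X$. The Gram matrix of $w,x$ has determinant $[x,x]$. By
\eqref{siegel}, each of these pairs arises from $O(X^{n-1})$ pairs $(w,x)$.
\end{proof}

Put $\eta=1/(16n^2)$. A binary sublattice is {\em balanced} if its minimum norm
exceeds $t^{1-\eta}$.

\begin{lemma}\label{typical}
For all but $o(|\cS|)$ vectors $w$, the binary sublattices of $L$ of determinant
at most $\kappa^2t^2$ have the following properties. There are at most
$t^{1+o(1)}$ of them, at most $t^{1-\eta+o(1)}$ are not balanced, and at most
$t^{1-1/(8n)+o(1)}$ balanced ones have any given determinant.
\end{lemma}
\begin{proof}
The first two claims follow from Lemma \ref{mean} $ii)$ and Markov's inequality.
Put $X=2\kappa^2t^{1+\eta}$, and let $\cX$ be the set of vectors of $L$ of norm
at most $4X$. By Lemma \ref{mean} $iii)$ we may also assume that
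$|\cX|\le t^{1/2+n\eta+o(1)}$.

Minkowski's theorem gives a non--zero $v\in L$ with $[v,v]=O(t^{1-1/(2n)})$. For
large $t$, the vectors $sv$ with $1\le s\le t^{1/(4n)}$ have norm at most $X$.

Consider the balanced sublattices of a given determinant. In each of them choose
a reduced basis. Both basis vectors have norm at most $X$, and we may name them
$x,y$ so that $x$ is independent of $v$. Consider the map
$$
(x,y,s)\longmapsto(x,y+sv)\in\cX^2,\qquad 1\le s\le t^{1/(4n)}.
$$
It is at most two--to--one. Indeed, for a fixed image $(x,y')$, the Gram
determinant of $x,y'-sv$ is a quadratic polynomial in $s$ with non--zero leading
coefficient. The number of sublattices is therefore
$O(|\cX|^2t^{-1/(4n)})\le t^{1-1/(8n)+o(1)}$.
\end{proof}

Put $B=\lfloor\log\log t\rfloor$. A pattern is {\em regular} if the integer $d$
in \eqref{d} is coprime to $t$, is at least $t/B$, and is not divisible by $f^2$
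for any $f>B$.

\begin{lemma}\label{patterns}
There are $O(t)$ patterns. At most $t^{o(1)}$ have any given value of $d$, and
only $o(t)$ are not regular.
\end{lemma}
\begin{proof}
There are $O(1)$ matrices $G$, so we fix one. The entries of $\bj$ are
$O(\sqrt t)$, which proves the first claim. The second is the divisor bound for
representations by the binary form $G^\#$.

By \eqref{nonres}, $G^\#$ is anisotropic modulo each $\ell\mid t$. Hence
$\ell\mid d$ forces $\bj\equiv0\pmod\ell$, which leaves $O(t/\ell^2+1)$
possibilities. The inequality $d<t/B$ confines $\bj$ to an elliptic annulus with
$O(t/B+\sqrt t)$ lattice points.

Finally, suppose that $f^2\mid d$, where $f>B$ is coprime to $t$. By Hensel's
lemma, the congruence $G^\#(\bj)\equiv t\det G$ has at most $2v^\alpha$ solutions
modulo a prime power $v^\alpha$ when $v\nmid2t\det G$. For the boundedly many
primes $v\mid2\det G$ it has $O(v^\alpha)$ solutions, because the gradient at a
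solution has bounded valuation. Thus each $f\le t^{1/4}$ accounts for
$O(2^{\omega(f)}t/f^2)$ patterns, where $\omega(f)$ is the number of prime
factors of $f$. The sum over $f>B$ is $o(t)$. The integers $f>t^{1/4}$ account
for $O(t^{3/4})$ values of $d$, and so for at most $t^{3/4+o(1)}$ patterns.
\end{proof}

\subsection{Ring class fields}

A set of primes is {\em Frobenian} if, up to finitely many primes, it is defined
by a condition on the Frobenius class in a finite Galois extension of $\Q$. Such
sets are closed under Boolean operations. By Chebotarev's theorem, the density
$\delta(\cC)$ of a Frobenian set $\cC$ is the proportion of the Galois group that
satisfies the condition.

We recall some facts from \cite[Sections 7--9]{Cox}. Let $\Delta<0$ be the
discriminant of an order in a quadratic field $K$, and let $P$ be the class group
of this order, which is also the group of classes of primitive positive forms of
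discriminant $\Delta$. Its ring class field is Galois over $\Q$ and unramified
outside $\Delta$. The Artin map identifies the Galois group of this field over
$K$ with $P$, and the automorphisms that are non--trivial on $K$ act on $P$ by
inversion. Write $P^k$ for the subgroup of $k$--th powers. Siegel's theorem
\cite{S2} and genus theory give
\begin{equation}\label{class}
|P|=|\Delta|^{1/2+o(1)},\qquad |P/P^2|=|\Delta|^{o(1)}
\qquad(|\Delta|\to\infty).
\end{equation}

Consider an obstruction. Write the form $[x,x]$ on $N$ as $c$ times a primitive
form, of discriminant $\Delta=-4td/c^2$. We call $K=\Q(\sqrt{-td})$ the
{\em field} of the obstruction. Let $p\nmid2td$. Viewing $N$ as an ideal, its
sublattices of index $p$ on which the form is divisible by $p$ are the products
$\mathfrak pN$, with $\mathfrak p$ an ideal of norm $p$. So the obstruction occurs
at $p$ precisely when the form with matrix $T$ also has content $c$, the prime
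$p$ splits in $K$, and
$$
[\mathfrak p]\in\{[T]^{\pm1}[N]^{\pm1}\}.
$$
This is a Frobenian condition, and it allows at most four elements of the Galois
group of the ring class field. If the pattern is regular, then $c\le2B$. Hence
$|\Delta|=t^{2+o(1)}$, and the class number is $t^{1+o(1)}$.

The following lemma expresses the near independence of these conditions for
different fields.

\begin{lemma}\label{galois}
Let $F/\Q$ be a finite Galois extension with group $\Gamma$. Suppose that $F$
contains a Galois extension $E/\Q$ and ring class fields $R_1,\dots,R_k$ of
distinct imaginary quadratic fields $K_1,\dots,K_k$. Put $P_i=\Gal(R_i/K_i)$ and
$H=[\Gamma,\Gamma]\cap\Gal(F/E)$, and let $\bar H$ be the image of $H$ in
$\prod P_i$.
\begin{itemize}
\item[$i)$] $|\bar H|\ge[E:\Q]^{-1}\prod_i|P_i^{2^k}|$.
\item[$ii)$] If each $K_i$ is ramified at a prime that is unramified in $E$ and in
all $R_{i'}$, $i'\ne i$, then $\bar H=\prod_iP_i^2$.
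\end{itemize}
\end{lemma}
\begin{proof}
The commutator subgroup of $\Gal(R_i/\Q)$ is $P_i^2$, so
$\bar H\subseteq\prod P_i^2$. Fix $i$ and $g\in\Gal(F/K_i)$.

$i)$ For $k=1$, the image of $[\Gamma,\Gamma]$ is $P_1^2$. Let $k\ge2$. For each
$i'\ne i$ choose $\tau_{i'}\in\Gamma$ that is non--trivial on $K_i$ and trivial
on $K_{i'}$. Start from $g^2$, which fixes all the quadratic fields, and take
successive commutators with the $\tau_{i'}$. The step with $\tau_{i'}$ makes the
restriction to $R_{i'}$ trivial, since $P_{i'}$ is abelian, and raises the
restriction to $R_i$ to the power $\pm2$. The result lies in $[\Gamma,\Gamma]$,
acts on $R_i$ as $g^{\pm2^k}$, and is trivial on the other $R_{i'}$. Thus the
image of $[\Gamma,\Gamma]$ contains $\prod P_i^{2^k}$. The index of $H$ in
$[\Gamma,\Gamma]$ is at most $[E:\Q]$.

$ii)$ An inertia group at the given prime contains an element $\tau$ that is
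non--trivial on $K_i$. It is trivial on $E$ and on all the other $R_{i'}$. The
commutator of $g$ and $\tau$ therefore lies in $H$, is trivial on these $R_{i'}$,
and acts on $R_i$ as $g^{\pm2}$.
\end{proof}

\begin{prop}\label{step}
There is a constant $c_0>0$, depending only on $n$ and $A$, with the following
property. Every Frobenian set $\cC$ of positive density has a Frobenian subset of
density at least $c_0\delta(\cC)$ such that $\cQ^+(2n-1,p)$ has an $m$--ovoid for
every $p$ in this subset.
\end{prop}
\begin{proof}
Let $E$ be a Galois extension defining $\cC$. Take the prime factors of $t$ large
and unramified in $E$. In this proof the terms $o(1)$ may depend on $\cC$. The
set $\cC'$ of suitable primes in $\cC$ is Frobenian, of density
$2^{-\nu}\delta(\cC)$. Probabilities below are densities relative to $\cC'$.

\medskip
\noindent\fbox{The choice of $w$}
\medskip

\noindent
Fix a suitable prime $p$ and a pattern. If an obstruction with this pattern
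occurs at $p$, then $N$ is isometric to an integral overlattice of index $p$ of
the lattice with Gram matrix $pT$. These overlattices correspond to the isotropic
points of $T$ modulo $p$, so there are at most two of them.

By Lemmas \ref{mean} $i)$ and \ref{patterns}, the mean over $w$ of the number of
obstructions occurring at $p$ is at most a constant $C$. The part due to patterns
that are not regular is $o(1)$. Both estimates are uniform in $p$, and
{\em $C$ depends only on $n$ and $A$}.

Average over $p\in\cC'$ and apply Markov's inequality. We can fix $w$ such that
the conclusions of Lemma \ref{typical} hold, the expected number of occurring
obstructions is at most $2C$, and the expected number of those whose pattern is
not regular is $o(1)$.

Call an obstruction {\em regular} if its pattern is regular and its lattice is
balanced. Each obstruction with a regular pattern occurs with probability at most
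$t^{-1+o(1)}$. By Lemmas \ref{typical} and \ref{patterns}, at most
$t^{1-\eta+o(1)}$ of them have a lattice that is not balanced. Hence, with
probability $1-o(1)$, every occurring obstruction is regular.

\medskip
\noindent\fbox{Grouping by fields}
\medskip

\noindent
Let $K$ range over the fields of the regular obstructions, and let $n_K$ be the
number of regular obstructions with field $K$. The field corresponds bijectively
to the squarefree part $d_K$ of $d$, and at most $B$ regular values of $d$ have
the same squarefree part. Lemmas \ref{typical} and \ref{patterns} give
\begin{equation}\label{nk}
\sum_Kn_K\le t^{1+o(1)},\qquad\max_Kn_K\le t^{1-1/(8n)+o(1)}.
\end{equation}
Let $R_K$ be the ring class field of $K$ of conductor $2\cdot B!$. It contains the
ring class fields of all regular obstructions with field $K$, and it is
unramified outside $t\,d_KB!$.

Let $F$ be a finite Galois extension containing $E$, the fields
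$\Q(\sqrt{-\ell})$ for $\ell\mid t$, and all the $R_K$. Define $\Gamma$ and $H$ as
in Lemma \ref{galois}. By Chebotarev's theorem we may replace $p$ by a uniformly
random element of the subset of $\Gamma$ defining $\cC'$. This subset is a union
of cosets of $H$.

Let $Y_K$ be the indicator of the event that some regular obstruction with field
$K$ occurs. It depends only on the restriction to $R_K$. On at least half of the
cosets, the conditional expectation $\lambda$ of $\sum_KY_K$ is at most $4C$. Fix
such a coset, write $\E$ for expectation on it, and put $y_K=\E Y_K$.

Fix $k$, and let $K_1,\dots,K_k$ be distinct. Choose one regular obstruction for
each of these fields, and apply Lemma \ref{galois} $i)$ to their ring class
fields. By \eqref{class} and the inequality $|P/P^{2^k}|\le|P/P^2|^k$, the
probability that all $k$ obstructions occur is at most $t^{-k+o(1)}$. Therefore
\begin{equation}\label{joint}
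\E(Y_{K_1}\cdots Y_{K_k})\le\prod_{i=1}^k n_{K_i}t^{-1+o(1)},
\qquad\mbox{and in particular}\qquad y_K\le n_Kt^{-1+o(1)}.
\end{equation}

\medskip
\noindent\fbox{Inclusion and exclusion}
\medskip

\noindent
Call an ordered tuple $(K_1,\dots,K_k)$ {\em generic} if, for each $i$, the
integer $d_{K_i}$ does not divide
$$
B!\cdot{\rm disc}(E)\cdot\prod_{i'\ne i}d_{K_{i'}}.
$$
The fields of a generic tuple are distinct. Since $d_{K_i}$ is squarefree and
coprime to $t$, Lemma \ref{galois} $ii)$ applies to $R_{K_1},\dots,R_{K_k}$. Thus
$Y_{K_1},\dots,Y_{K_k}$ are independent on our coset.

In a tuple that is not generic, one of the fields has only $t^{o(1)}$
possibilities once the others are given, by the divisor bound. By \eqref{nk},
$$
\sum_{\rm not\ generic}\ \prod_{i=1}^kn_{K_i}t^{-1+o(1)}
\le t^{-1/(8n)+o(1)}=o(1).
$$
By \eqref{joint}, these tuples contribute $o(1)$ both to
$\lambda^k=\sum y_{K_1}\cdots y_{K_k}$ and to the sum of
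$\E(Y_{K_1}\cdots Y_{K_k})$ over tuples of distinct fields. It follows that, for
each fixed $k$ and uniformly in the coset,
$$
\E\binom{\sum_KY_K}{k}=\frac{\lambda^k}{k!}+o(1).
$$

Choose an odd integer $J$, depending only on $C$, such that
$(4C)^{J+1}/(J+1)!\le e^{-4C}/4$. By Bonferroni's inequality, the conditional
probability that all the $Y_K$ vanish is at least
$$
\sum_{k=0}^J\frac{(-\lambda)^k}{k!}-o(1)
\ \ge\ e^{-\lambda}-\frac{\lambda^{J+1}}{(J+1)!}-o(1)
\ \ge\ \frac12e^{-4C}.
$$
This holds on at least half of the cosets. Hence no obstruction at all occurs
with probability at least $e^{-4C}/4-o(1)$. The primes of $\cC'$ at which no
obstruction occurs form a Frobenian set, and Proposition \ref{crit} applies to
each of them. Since $\nu\le2$, we may take $c_0=e^{-4C}/20$.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge2$ there is an integer $m\ge1$ such that $\cQ^+(2n-1,p)$ has an
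$m$--ovoid for all primes $p$ outside a set of density zero. For $n\ge4$, one may
take any $m\geq1$ for which there is an $m$--uniform set in rank $2n+1$.
\end{theorem}
\begin{proof}
For $n\le3$ take $m=1$. For $n\ge4$, an $m$--uniform set exists by Theorem
\ref{unif}. Start from the set of all primes, and repeatedly remove the subset
provided by Proposition \ref{step}, stopping if the density reaches zero. After
$s$ steps there remains a Frobenian set of density at most $(1-c_0)^s$. It
contains every prime for which $\cQ^+(2n-1,p)$ has no $m$--ovoid, and $s$ is
arbitrary.
\end{proof}

\begin{remark}
We have not proved that the exceptional set in Theorem \ref{main} is finite. For
the exceptional primes, for proper prime powers and for Hermitian spaces, we
obtain only the weighted Theorem \ref{wthm}. The value of $m$ supplied by Theorem
\ref{unif} is very large, and the existence of ovoids in rank at least five is
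not decided here.
\end{remark}

\subsection{Examples of rank six and eight}

In small rank, root lattices give small values of $m$, and a congruence on $p$
excludes multiple points. For the lattices below we refer to
\cite[Chapters 4, 16]{CS}.

\begin{prop}
Let $p\equiv11\pmod{12}$. The vectors of norm $p$ in $D_{12}^*$ reduce modulo $p$
to a $12$--ovoid of $\cQ^+(11,p)$. The vectors of norm $2p$ in $E_8\oplus E_8$
reduce modulo $p$ to a $240$--ovoid of $\cQ^+(15,p)$.
\end{prop}
\begin{proof}
Let $W$ be a generator, and use the notation of Lemma \ref{gen}.

\medskip
\noindent\fbox{$L=D_{12}$}
\medskip

\noindent
Here $L/pL=L^*/pL^*$, and $L_W^*$ is the preimage of $W$ in $L^*$, with the form
divided by $p$. Like $L$, the lattice $L_W$ is even of determinant $4$, and the
three non--zero classes of $L_W^*/L_W$ consist of vectors of odd norm. It is
therefore the even sublattice of an odd unimodular lattice of rank $12$, that is,
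of $\Z^{12}$, $D_{12}^+$ or $\Z^4\oplus E_8$. Hence $L_W$ is $D_{12}$ or
$D_4\oplus E_8$. In both cases $L_W^*$ has $24$ vectors of norm $1$. Two
independent ones have a Gram matrix $G$ of determinant $1$ or $3/4$.

\medskip
\noindent\fbox{$L=E_8\oplus E_8$}
\medskip

\noindent
Now $L_W$ is even and unimodular of rank $16$, so it is $E_8\oplus E_8$ or
$D_{16}^+$. In both cases it has $480$ vectors of norm $2$. Two independent ones
have a Gram matrix $G$ of determinant $4$ or $3$.

\medskip
In either situation, suppose that two independent vectors $x,y$ among those
considered give the same point. Then some $x-\lambda y$ is divisible by $p$, so
its norm is divisible by $p^2$. Hence $G$ is isotropic modulo $p$, and $-\det G$
is a square modulo $p$. This is impossible, since $-1$ and $-3$ are non--squares.
Thus every generator contains exactly $12$ or $240$ of the points, respectively.
\end{proof}

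\end{document}
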